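\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{defn}{Definition}

\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Localization of interacting photons]{Dynamic Localization of Interacting Photons in a Discrete Model of Quantum Optics}
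\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study photons on $\Z^d$ coupled to spin-$\frac12$ atoms of random density, with an arbitrary fixed number $n$ of excitations. The excitations interact, because an atom cannot be excited twice. For nearest neighbor hopping and large atomic frequency $\Omega$, we prove dynamical localization on the entire spectrum, with a threshold for the effective disorder that does not depend on $n$. The band at energy $n\Omega$ is shown to be localized for arbitrarily weak coupling.
\end{abstract}

\maketitle

\section{Introduction}
We study several photons moving through a random medium of two-level atoms on the lattice $\Z^d$. The system is governed by the Jaynes--Cummings--Hubbard Hamiltonian
\begin{equation}\label{eq:H}
H=\sum_{x,y}T(x,y)a_x^\dagger a_y+\Omega\sum_x\sigma_x^\dagger\sigma_x
+g\sum_x\sqrt{\rho(x)}\,\big(a_x^\dagger\sigma_x+a_x\sigma_x^\dagger\big),
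\end{equation}
where
\begin{enumerate}
\item $a_x$ is the bosonic annihilation operator of a photon at $x$, and $T=-\Delta$ is the nearest neighbor Laplacian.
\item $\sigma_x$ is a spin-$\frac12$ lowering operator. Operators at different sites commute.
\item The densities $\rho(x)$ are independent and uniform on $[0,2\rho_0]$.
\item $g,\rho_0>0$ and $\Omega>2d$ are constants.
\end{enumerate}
The number of photons plus the number of excited atoms is conserved. We write $H_n$ for the restriction of $H$ to the sector where this number is $n$. It is a bounded self-adjoint operator.

The operator $H_1$ was analyzed by Kraisler, Schenker and Schotland \cite{KSS}, for a large class of hopping operators. For $T=-\Delta$ they obtain pure point spectrum in the band
\begin{equation}\label{eq:Md}
|E-\Omega|<\frac{g^2\rho_0}{M_d},\qquad M_d=\inf_{0<s<1}\Big(\frac{2d}{1-s}\Big)^{1/s}.
\end{equation}
This band covers the spectrum only if $g^2\rho_0>M_d\Omega$. They extend complete localization to $n$ excitations when the atoms are replaced by bosons, in which case there is no interaction. They leave the case of spins open. An earlier preprint \cite{KS} considers a related two-photon model in a band around $2\Omega$, for couplings above a threshold.

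Localization for finitely many interacting particles was proved by Chulaevsky and Suhov \cite{CS} and by Aizenman and Warzel \cite{AW09}. See \cite{JS} for power law hopping and \cite{MS} for a particle coupled to oscillators. In these works the Hamiltonian is monotone in the random variables. This fails for \eqref{eq:H}: an increase of $\rho(x)$ raises the energy of an excited atom at $x$ and lowers that of a photon, and for a state containing both the two effects may cancel. The methods of \cite{Bourgain,ESS} handle non-monotone one-particle models, where each variable acts with finite rank. For $n\ge2$, each $\rho(x)$ acts with infinite rank.

The new ingredient of this paper is a Wegner estimate that excludes this cancellation. At large $\Omega$ an excited atom is much less mobile than a photon. We show that the atomic tail of an eigenfunction decays faster than unique continuation allows the photonic tail to decay. Hence there is a site where the photons alone determine the response to the density.

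To state the results, put
\[
D=\Omega-2d,\qquad \mu=\frac{2g^2\rho_0}{D},\qquad b=2+\mu+\mu^{-1},\qquad \omega_x=\frac{\rho(x)}{2\rho_0}.
\]
For $n=1$, elimination of the atomic amplitude gives the operator $T-\frac{2g^2\rho_0}{\Omega-E}\,\omega$. As $\Omega\to\infty$ with $\mu$ and $E$ fixed, it tends to the Anderson model $T-\mu\omega$. We assume only that this one-particle model is localized, in the following sense. Here $|\cdot|$ is the sup norm on $\Z^d$.

\medskip\noindent
{\bf (A)} There are $s,\gamma_0\in(0,1)$ and $C_0<\infty$ such that for all finite $\Lambda\subset\Z^d$, $x,y\in\Lambda$ and $E\in\R$,
\[
\E\,\big|(T_\Lambda-\mu\omega-E)^{-1}(x,y)\big|^s\le C_0\,b^{-\gamma_0|x-y|}.
\]

\begin{theorem}\label{thm:main}
Assume {\rm(A)} and let $n\ge1$. There is $\kappa=\kappa(n,d,s,\gamma_0,C_0)$ such that if $D\ge b^\kappa$, then $H_n$ is localized on all of $\R$ in the sense of Definition~\ref{def:loc}. In particular, $H_n$ exhibits strong dynamical localization, and almost surely it has pure point spectrum with a basis of exponentially decaying eigenfunctions.
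\end{theorem}

Standard results on the Anderson model verify (A) and give the following.

\begin{cor}\label{cor:main}
Let $n\ge1$. The conclusion of Theorem~\ref{thm:main} holds in each of these cases.
\begin{enumerate}
\item $d\ge1$, $M>M_d$, $\Omega\ge\Omega_0$ and $M\Omega\le g^2\rho_0\le\Omega^{1+\eta}$, where $\Omega_0,\eta>0$ depend on $n,d,M$.
\item $d=1$, $\mu>0$ is arbitrary, and $\Omega\ge\Omega_0(n,\mu)$.
\end{enumerate}
\end{cor}

\begin{remark}
The constant $M_d$ is the one in \eqref{eq:Md}. So for large $\Omega$ the interacting system is completely localized from the same asymptotic threshold that \cite{KSS} obtains for one photon, whatever the value of $n$.
\end{remark}

Section~\ref{sec:ham} fixes notation, and Section~\ref{sec:back} contains the definition of localization and some general tools. In Section~\ref{sec:red} we reduce $H$ to a Hamiltonian for two conserved species and outline the argument. Section~\ref{sec:green} proves the Wegner estimate together with bounds on the Green's function. Section~\ref{sec:corr} converts these into correlator bounds and proves the results above. Section~\ref{sec:band} treats the band at $n\Omega$, where (A) is not needed.

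\section{Multiple Excitation Hamiltonian}\label{sec:ham}
Fix $n$. Let $p_x=a_x^\dagger a_x$, $e_x=\sigma_x^\dagger\sigma_x$, $\lambda=g\sqrt{2\rho_0}$ and $u_x=\sqrt{\omega_x}$. Then $\mu=\lambda^2/D$, and $u_x$ has density $2u$ on $[0,1]$. We write $\partial_y=\partial/\partial u_y$. On the sector with $N$ excitations,
\begin{equation}\label{eq:shift}
H-2dN=D\cN+\cT+J_++J_-,
\end{equation}
where
\begin{gather*}
\cN=\sum_xe_x,\qquad \cT=-\sum_{\text{edges }\{x,y\}}(a_x^\dagger a_y+a_y^\dagger a_x),\\
J_+=\lambda\sum_xu_xa_x\sigma_x^\dagger,\qquad J_-=\lambda\sum_xu_xa_x^\dagger\sigma_x .
\end{gather*}
For finite $\Lambda$, let $H_\Lambda$ be the right side of \eqref{eq:shift} with all sums restricted to $\Lambda$. It acts on states in $\Lambda$ with at most $n$ excitations.

A \emph{configuration} $\bx$ of \emph{type} $(k,m)$ consists of a set of $k$ excited atoms and a multiset of $m$ photon positions. Its set of occupied sites is $\supp\bx$. The occupation number states $\delta_\bx$ form an orthonormal basis, and all matrix elements refer to this basis.

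We use two distances. The first, $d_H(\bx,\by)$, is the Hausdorff distance between $\supp\bx$ and $\supp\by$. The second depends on a constant $\Gamma\ge1$, chosen in Section~\ref{sec:green}, and is a metric on the configurations of a given type:
\[
\tau(\bx,\by)=\min\ \max\big\{\Gamma\cdot(\text{largest atom displacement}),\ \text{largest photon displacement}\big\}.
\]
The minimum is over all matchings of atoms with atoms and photons with photons. For either distance, a ball of radius $R\ge1$ contains at most $CR^{nd}$ configurations. For a matrix $Y$ indexed by configurations of one type, set
\[
\|Y\|_a=\max_\bx\sum_\by|Y(\bx,\by)|\,b^{a\tau(\bx,\by)},\qquad a\ge0 .
\]
These norms are submultiplicative.

Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $n$, $d$ and the constants $s,\gamma_0,C_0$ in (A). They may change from line to line.

\section{Background and Localization Criteria}\label{sec:back}
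For an open set $I\subset\R$, the eigenfunction correlator of $H_n$ is
\[
Q(\bx,\by;I)=\sup\big\{|\langle\delta_\bx,F(H_n)\delta_\by\rangle|:\ F\text{ Borel},\ |F|\le1_I\big\}.
\]
It is the total variation on $I$ of a complex spectral measure. For a finite Hermitian matrix $h$ with spectral projections $P_E$, we write $Q_h(x,y)=\sum_E|P_E(x,y)|$. Both quantities are at most $1$.

\begin{defn}\label{def:loc}
We say that $H_n$ is \textbf{localized} on $I$ if there is $c>0$ such that, for every $p$ and all $\bx,\by$,
\[
\Prob\big(Q(\bx,\by;I)>e^{-c\,d_H(\bx,\by)}\big)\le C_p\,(1+d_H(\bx,\by))^{-p}.
\]
\end{defn}

\begin{lemma}
Suppose $H_n$ is localized on $I$, and let $P(I)$ be its spectral projection. Then strong dynamical localization holds: for every $p>0$,
\[
\sup_\bx\ \E\sum_\by d_H(\bx,\by)^p\sup_{t\in\R}|\langle\delta_\by,e^{-itH_n}P(I)\delta_\bx\rangle|<\infty .
\]
Almost surely there are finite constants $C_\bx$ with $Q(\bx,\by;I)\le C_\bx e^{-c\,d_H(\bx,\by)}$ for all $\bx,\by$, and the range of $P(I)$ has an orthonormal basis of exponentially decaying eigenfunctions.
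\end{lemma}
\begin{proof}
Since $Q\le1$, the mean of $Q$ decays faster than any power of $d_H$. Balls grow polynomially, so the first claim follows, and the Borel--Cantelli lemma gives the second. By the second, each orbit $\{e^{-itH_n}P(I)\delta_\bx\}_{t}$ is precompact. The RAGE theorem \cite[Theorem 2.6]{AW} then excludes continuous spectrum in $I$. The vectors $P(\{E\})\delta_\bx$ decay exponentially and span a dense subspace of each eigenspace, so it remains to orthonormalize them.
\end{proof}

We use two standard one-particle estimates; see \cite{AM} and \cite[Chapters 7 and 8]{AW}.

\begin{lemma}\label{lem:one}
Let $h$ be a finite real symmetric matrix with fixed off-diagonal entries and independent diagonal entries, each uniform on an interval of length one. Let $I$ be a fixed interval containing its spectrum and let $0<s<1$. Then
\[
\E|(h-E)^{-1}(x,y)|^s\le C_s,\qquad \E\, Q_h(x,y)\le C_s\int_I\E|(h-E)^{-1}(x,y)|^s\,dE .
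\]
\end{lemma}

The next lemma reduces a Wegner estimate to a lower bound on the gradient of each single eigenvalue. It requires no monotonicity.

\begin{lemma}\label{lem:cross}
Let $h$ be a Hermitian matrix which is affine in independent variables $\xi_y\in[0,1]$, $y\in\Lambda$, with densities bounded by $2$. The probability that $h$ has a normalized eigenvector $\phi$ with eigenvalue in $[E-\delta,E+\delta]$ and $\max_y|\langle\phi,(\partial h/\partial\xi_y)\phi\rangle|\ge v$ is at most $4|\Lambda|(\dim h)\,\delta/v$.
\end{lemma}
\begin{proof}
Fix $y$ and all variables except $\xi=\xi_y$. Label the eigenvalues as analytic functions $E_i(\xi)$. Their derivatives are the eigenvalues of the compressions of $\partial h/\partial\xi$ to the eigenspaces \cite[Chapter II]{Kato}. So if the event occurs with this $y$, then $|E_i-E|\le\delta$ and $|E_i'|\ge v$ for some $i$. The set of such $\xi$ has measure at most
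\[
\frac1v\sum_i\int_0^1 1_{\{|E_i-E|\le\delta\}}|E_i'|\,d\xi=\frac1v\int_{E-\delta}^{E+\delta}\#\{(i,\xi):E_i(\xi)=E'\}\,dE'\le\frac{2\delta\dim h}{v}.
\]
The last step holds because $\det(h-E')$ is a nonzero polynomial in $\xi$ of degree at most $\dim h$, for all but finitely many $E'$. Now sum over $y$.
\end{proof}

\section{Finite Volume Reduction and an Outline of the Proof}\label{sec:red}
We first remove the conversion between photons and excited atoms by a transformation of Schrieffer--Wolff type. The derivation of locality from additivity is the linked cluster argument of \cite{BDL}. Let
\[
V_x=e_x+(2e_x-1)p_x .
\]

\begin{prop}\label{prop:SW}
There is $C_1=C_1(n,d)$ with the following property. Suppose that $\eps:=C_1\sqrt{(1+\lambda)/D}\le1$. Then for every finite $\Lambda$ there is a unitary $U_\Lambda$, smooth in $u$ and conserving the number of excitations, such that
\begin{equation}\label{eq:K}
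U_\Lambda^\dagger H_\Lambda U_\Lambda=D\cN+\mu K_\Lambda,\qquad
K_\Lambda=\mu^{-1}\cT_\Lambda+\sum_{x\in\Lambda}u_x^2V_x+\sum_{S\subset\Lambda}\Phi_S .
\end{equation}
The last sum runs over nonempty connected sets, and the following hold.
\begin{enumerate}
\item $\Phi_S$ is self-adjoint, independent of $\Lambda$, acts only on the sites of $S$ and depends only on $(u_x)_{x\in S}$. It conserves the number of photons and the number of excited atoms, and it annihilates the vacuum of $S$.
\item $\|\Phi_S\|\le\eps^{|S|}$, $\|\partial_y\Phi_S\|\le\eps^{|S|}$ and $\|(1-e_y)\,\partial_y\Phi_S\,(1-e_y)\|\le u_y\,\eps^{|S|}$.
\item $\|1_{\{d_H(\bx,\cdot)\ge R\}}U_\Lambda^\dagger\delta_\bx\|\le C2^{-R}$.
\item $\|\cT_\Lambda\|\le D/8$, and on type $(k,m)$ the spectrum of $D\cN+\mu K_\Lambda$ lies within $D/8$ of $kD$.
\end{enumerate}
\end{prop}
\begin{proof}
Multiply the hopping term of each edge $f$ by a complex number $t_f$, and replace each $\lambda u_x$ by a complex number $g_x$. Call the resulting operator $D\cN+W$. By the Schur test there is $c_0=c_0(n,d)\le1$ such that $\|W\|\le D/8$ on the polydisc $|t_f|,|g_x|\le c_0D$. We take $C_1$ large enough that $w_0:=c_0D/(2+2\lambda)\ge2$.

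For $|\theta|\le2$, let $P_k(\theta)$ be the Riesz projection of $D\cN+\theta W$ for the circle $|\zeta-kD|=D/2$. Then $\|P_k\|\le2$, and hence $\|P_k'\|\le2$ on $[0,1]$. Let $U_\Lambda=U(1)$, where
\[
U'=\sum_kP_k'P_k\,U,\qquad U(0)=1 .
\]
By \cite[II.4.5 and II.6.2]{Kato}, $U_\Lambda^{-1}P_k(1)U_\Lambda=P_k(0)$, and $U_\Lambda$ is unitary for real parameters. This gives (4). The operators $U_\Lambda^{\pm1}$ are analytic and bounded by $C$ on the polydisc. Set all $t_f=w$. The coefficient of $w^j$ in $U_\Lambda^{-1}$ has norm at most $C2^{-j}$. It contains $j$ hops, so it only connects configurations with $d_H\le j$. This gives (3).

Define
\[
R_\Lambda=U_\Lambda^{-1}(D\cN+W)U_\Lambda-D\cN-\cT_\Lambda(t)-D^{-1}\sum_xg_x^2V_x .
\]
It commutes with $\cN$, annihilates the vacuum and is bounded by $CD$. It has three further properties.

First, it has no Taylor terms of total degree less than $3$. Indeed, write $U_\Lambda=\exp(Y_1+Y_2+\cdots)$ near $W=0$, with $Y_j$ homogeneous of degree $j$. Then $Y_1=(J_--J_+)/D$. The conjugated Hamiltonian commutes with $\cN$, so only terms commuting with $\cN$ need to be collected. At first order we get $\cT_\Lambda(t)$. At second order we get
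\[
\tfrac12[J_++J_-,Y_1]=D^{-1}[J_+,J_-]=D^{-1}\sum_xg_x^2V_x .
\]

Second, conjugation by $(-1)^{e_y}$ has the effect $g_y\mapsto-g_y$. Since $R_\Lambda$ commutes with $(-1)^{\cN}$, it is even under $(g_x)\mapsto(-g_x)$. It also vanishes when all $g_x=0$. So each of its terms has degree at least $2$ in $(g_x)$.

Third, suppose $\Lambda=\Lambda_1\sqcup\Lambda_2$ and $t_f=0$ on all edges between the two parts. Then $P_k=\sum_{i+j=k}P_i^{(1)}\otimes P_j^{(2)}$, and $\sum_kP_k'P_k$ is the sum of the generators of the two parts. Thus $U_\Lambda=U_{\Lambda_1}\otimes U_{\Lambda_2}$ and $R_\Lambda=R_{\Lambda_1}+R_{\Lambda_2}$.

Now put
\[
\mu\Phi_S=\sum_{S'\subset S}(-1)^{|S\setminus S'|}R_{S'} .
\]
By the third property, $\Phi_S=0$ unless the edges with $t_f\ne0$ connect $S$. M\"obius inversion gives \eqref{eq:K} and (1). It also follows that each term of $\Phi_S$ has degree at least $|S|-1$ in $(t_f)$.

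Substitute $t_f=w$ and $g_x=zw\lambda u_x$, where $u_x$ is complex and $|u_x|\le2$. On the bidisc $|w|\le w_0$, $|z|\le z_0:=(1+\lambda)/\lambda$, the function $\mu\Phi_S$ is bounded by $C2^{|S|}D$ and is divisible by $z^2w^{\max(3,|S|+1)}$. We have $Dz_0^{-2}w_0^{-2}=4\mu/c_0^2$. So at $z=w=1$ the Schwarz lemma gives
\[
\|\Phi_S\|\le C2^{|S|}w_0^{-\max(1,|S|-1)}\le C\big(2w_0^{-1/2}\big)^{|S|}.
\]
By Cauchy's estimate, bounds of the same form hold for $\partial_y\Phi_S$ and $\partial_y^2\Phi_S$ when $u\in[0,1]^S$. Finally, $(1-e_y)\Phi_S(1-e_y)$ is even in $u_y$, so its derivative vanishes at $u_y=0$. This proves (2) for $C_1$ large.
\end{proof}

From now on $K_\Lambda$ is always restricted to a single type. At most $(2d)^{2j}$ connected sets of size $j$ contain a given site. Moreover $\Phi_S(\bu,\bv)\neq0$ requires that $S$ meet $\supp\bu$. It then holds for at most $|S|^n$ configurations $\bv$, all with $\tau(\bu,\bv)\le\Gamma|S|$. Therefore
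\begin{equation}\label{eq:tail}
\sum_Sb^{a|S|}\sum_\bv|\Phi_S(\bu,\bv)|\le C\eps b^a\qquad\text{if }\eps b^a\le c .
\end{equation}

Next we attach a smaller system to each configuration. An \emph{$\ell$-box} is a lattice rectangle with between $\ell$ and $3n\ell$ sites along each side. Let $\Lambda$ be a rectangle with sides at least $\ell\ge1$, and let $\bx$ be a configuration in $\Lambda$. Start with the rectangles $\{z\in\Lambda:|z-x|\le\ell\}$, $x\in\supp\bx$. Whenever two rectangles are at distance at most $1$, replace them by the smallest rectangle containing both. Side lengths are subadditive under this operation. We therefore end with $\ell$-boxes $B_1,\dots,B_j\subset\Lambda$ at mutual distances at least $2$. Let $B$ be their union.

Let $\cC(\bx)$ be the set of configurations in $B$ that have the same type as $\bx$ in each $B_i$. The \emph{$\ell$-system} of $\bx$ is the restriction $K_\bx$ of $K_B$ to $\cC(\bx)$. It is the tensor sum of the operators $K_{B_i}$, which are independent. We call it \emph{joined} if $j=1$ and \emph{split} otherwise.

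Let $G_\bx=(K_\bx-E)^{-1}$ and $Z_\bx=K_\Lambda-K_B$. For every vector $\phi$,
\begin{equation}\label{eq:gri}
\phi(\bx)=\sum_{\bu\in\cC(\bx)}G_\bx(\bx,\bu)\,\big[(K_\Lambda-E)\phi-Z_\bx\phi\big](\bu).
\end{equation}
For $\bu\in\cC(\bx)$ put $\beta(\bu)=\dist(\supp\bu,\Lambda\setminus B)$. The terms of $Z_\bx$ that act on $\delta_\bu$ are photon hops out of $B$, which require $\beta(\bu)=1$, and terms $\Phi_S$ with $|S|\ge\beta(\bu)$. If $\eps b^{\Gamma+1}\le c$, then \eqref{eq:tail} and the construction of $B$ give
\begin{equation}\label{eq:Z}
\sum_\bv|Z_\bx(\bu,\bv)|\,b^{\tau(\bu,\bv)}\le Cb^{3-\beta(\bu)},\qquad \tau(\bx,\bu)+\beta(\bu)\ge\ell .
\end{equation}

We can now outline the proof. In Section~\ref{sec:green} we show by induction on the scale that, at any fixed energy, the Green's function of $K_\Lambda$ decays exponentially in $\tau$. Split systems are controlled by their factors and joined systems by independence, as in \cite{CS,CSbook}. The Wegner estimate is not available in advance, and is derived at each scale from the decay at the previous one. The idea of doing this through unique continuation is due to Bourgain and Kenig \cite{BK}, in the setting of Bernoulli potentials. Here it is combined with the large constant $\Gamma$ to fix the sign of an eigenvalue derivative. In Section~\ref{sec:corr} a second induction, on the number of excitations, passes from fixed energy to correlators.

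\section{Green's Function and Wegner Bounds}\label{sec:green}
The constants are chosen in the following order. Let $\gamma=\gamma_0/(6n+6)$, let $\nu=\nu(n,d)\ge1$ be given by Lemma~\ref{lem:uc} below, and let $\Gamma=15\nu/\gamma$. Next $L_0$ is taken large. Finally we assume $\eps\le b^{-\kappa'}$ with $\kappa'$ large. Since $b\ge2$, none of these choices depends on $b$.

Put $\gamma_L=\gamma(1+L^{-1/8})$. Consider an $L$-system, or the operator $K_\Lambda$ of an $L$-box. We call it \emph{$(E,L)$-good} if $E$ is not in its spectrum and its resolvent $G$ at $E$ satisfies
\[
|G(\bx,\by)|<b^{\,L^{3/4}-\gamma_L\tau(\bx,\by)}\qquad\text{for all }\bx,\by .
\]
Otherwise it is \emph{bad}.

\begin{prop}\label{prop:msa}
For every $L\ge L_0$, every $L$-box $\Lambda$, every type $(k,m)$ with $1\le N=k+m\le n$, and every $E\in\R$,
\[
\Prob\big(K_\Lambda\text{ is }(E,L)\text{-bad}\big)\le q_N(L):=\exp\big(-2^{n-N}(\log L)^{3/2}\big).
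\]
\end{prop}

We begin with the initial scales.

\begin{lemma}\label{lem:init}
Proposition~\ref{prop:msa} holds for $L_0\le L\le L_0^{3/2}$.
\end{lemma}
\begin{proof}
Let $K^0=K_\Lambda-\sum_S\Phi_S$ and $G^0=(K^0-E)^{-1}$. The operator $K^0$ conserves the set $A$ of excited atoms. For fixed $A$ it equals $\sum_{x\in A}\omega_x$ plus the Hamiltonian of $m$ free bosons with one-particle operator
\[
h_A=\mu^{-1}(T_\Lambda-2d)+(2\cdot1_A-1)\,\omega .
\]
On this block, $\sum_x(2\cdot1_A(x)-1)\,\partial K^0/\partial\omega_x=\sum_x(e_x+p_x)=N$. So Lemma~\ref{lem:cross} applies to every eigenvector of the block, with $v=1/|\Lambda|$. Summing over $A$,
\begin{equation}\label{eq:W0}
\Prob\big(\|G^0\|\ge b^{L^{3/4}/4}\big)\le L^Cb^{-L^{3/4}/4}.
\end{equation}

We next claim that
\begin{equation}\label{eq:QA}
\E\,Q_{h_A}(x,y)\le L^Cb^{\,C-2\gamma|x-y|}.
\end{equation}
We may assume $|x-y|\ge4(n+1)$. Since $|A|\le n$, there are integers $1\le r_1\le r_2<|x-y|$ with $r_2-r_1\ge|x-y|/(n+1)-2$ such that $\Lambda''=\{z\in\Lambda:r_1\le|z-x|\le r_2\}$ does not meet $A$. Let $\Lambda'=\{z\in\Lambda:|z-x|\ge r_1\}$. Write $F,F',F''$ for the resolvents of the restrictions of $h_A$ to $\Lambda,\Lambda',\Lambda''$, at any common real energy. Two applications of the resolvent identity give
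\[
F(x,y)=\mu^{-2}\sum F(x,z)\,F''(z',w)\,F'(w',y).
\]
The sum is over edges $(z,z')$ from $\Lambda\setminus\Lambda'$ to $\Lambda''$ and edges $(w,w')$ from $\Lambda''$ to $\Lambda'\setminus\Lambda''$. In particular $|z'-w|\ge r_2-r_1$. Hypothesis (A) applies to $\mu^{-1}F''$, and Lemma~\ref{lem:one} bounds the other two factors. By H\"older's inequality, $\E|F(x,y)|^{s/3}\le L^Cb^{C-2\gamma|x-y|}$. As $\|h_A\|\le Cb$, Lemma~\ref{lem:one} now gives \eqref{eq:QA}.

By \eqref{eq:W0}, \eqref{eq:QA} and Markov's inequality, outside an event of probability $L^Cb^{C-L^{3/4}/4}\le q_N(L)$ we have
\[
\|G^0\|\le b^{L^{3/4}/4},\qquad Q_{h_A}(x,y)\le b^{L^{3/4}/4-2\gamma|x-y|}\quad\text{for all }A,x,y .
\]
Let $\bx,\by$ have the same set $A$, and photon positions $x_i$ and $y_i$. Expanding in products of spectral projections of $h_A$,
\[
|G^0(\bx,\by)|\le C\|G^0\|\max_{\pi}\prod_{i=1}^mQ_{h_A}(x_i,y_{\pi(i)})\le Cb^{L^{3/4}/2-2\gamma\tau(\bx,\by)} .
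\]
In the last step we kept, for each permutation $\pi$, only the factor with the largest displacement. All other matrix elements vanish. Thus $\|G^0\|_{2\gamma}<\frac12b^{L^{3/4}}$. By \eqref{eq:tail}, $\|K_\Lambda-K^0\|_{2\gamma}\le C\eps b^\Gamma\le b^{-L^{3/4}}$ for $\kappa'$ large. The Neumann series shows that $K_\Lambda$ is good.
\end{proof}

The next lemma limits how fast the photonic part of an eigenfunction can decay. It is a many-body form of the cone property of lattice Schr\"odinger operators, which is used for discrete disorder in \cite{Imbrie,LZ}.

\begin{lemma}\label{lem:uc}
There is $\nu=\nu(n,d)\ge1$ such that the following holds if $\eps b^{\nu+1}\le c$. Let $\Lambda$ be a rectangle, $\Pi=\{z\in\Z^d:z_1=\mathrm{const}\}$ a hyperplane meeting $\Lambda$, and $\phi$ an eigenvector of $K_\Lambda$ of a type with $m\ge1$. Let $f(\bx)$ be the least distance from a photon of $\bx$ to $\Pi$. Then every maximizer of $|\phi(\bx)|\,b^{-\nu f(\bx)}$ has $f(\bx)\le1$.
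\end{lemma}
\begin{proof}
Let $\bx$ be a maximizer, so that $|\phi(\bv)|\le b^{\nu(f(\bv)-f(\bx))}|\phi(\bx)|$ for all $\bv$. Suppose $f(\bx)\ge2$. Move a photon closest to $\Pi$ one step toward $\Pi$, and call the result $\bx'$. This photon is the only one of $\bx'$ at distance $f(\bx)-1\ge1$ from $\Pi$. Hence every configuration one hop away from $\bx'$, except $\bx$, has $f\le f(\bx)-1$. Also $|\cT(\bx',\bx)|\ge1$, and $\Phi_S(\bx',\bv)\ne0$ implies $f(\bv)\le f(\bx)+|S|$.

Evaluate the eigenvalue equation of $\mu K_\Lambda$ at $\bx'$ and solve for $\phi(\bx)$. Using $\mu\|K_\Lambda\|\le Cb$ and \eqref{eq:tail}, we find
\[
|\phi(\bx)|\le C\big(b^{1-\nu}+\eps b^{1+\nu}\big)|\phi(\bx)|
\]
with $C=C(n,d)$. This is impossible when $\nu$ is large and $\eps b^{\nu+1}$ is small.
\end{proof}

We turn to the inductive step. Let $L\ge L_0^{3/2}$, put
\[
\ell=L^{2/3},\qquad r=\lceil9n\ell\rceil,\qquad \delta=b^{-L^{3/4}/2},
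\]
and assume Proposition~\ref{prop:msa} at scale $\ell$ for all types and energies. Note that $r=o(L^{3/4})$. Fix an $L$-box $\Lambda$, a type and an energy $E$. Let $\cG$ be the event that
\begin{enumerate}
\item every split $\ell$-system in $\Lambda$ is $(E,\ell)$-good,
\item no two joined $\ell$-systems with disjoint boxes are both $(E,\ell)$-bad,
\item $u_x\ge b^{-\ell}$ for all $x\in\Lambda$.
\end{enumerate}

Consider a split system and one of its boxes $B_i$. Its resolvent is
\[
\sum_{E'}\big(K_{B_i}-(E-E')\big)^{-1}\otimes P_{E'},
\]
where $E'$ and $P_{E'}$ are the eigenvalues and spectral projections of the tensor sum over the other boxes. We have $\sum_{E'}|P_{E'}(\cdot,\cdot)|\le1$. We also have $\tau(\bu,\bv)\le\max_i\tau(\bu_i,\bv_i)$, where $\bu_i$ is the part of $\bu$ in $B_i$. So the system is good if $K_{B_i}$ is $(E-E',\ell)$-good for all $i$ and $E'$. The energies $E'$ are independent of $K_{B_i}$, and $B_i$ holds fewer than $N$ excitations. Since $q_{N-1}=q_N^2$, this controls (1). Independence controls (2). As $2(2/3)^{3/2}>1$, we get
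\begin{equation}\label{eq:Gprob}
\Prob(\cG^c)\le L^C\big(q_N(\ell)^2+b^{-2\ell}\big)\le\tfrac12q_N(L).
\end{equation}

On $\cG$, the boxes of all bad systems lie in one rectangle $X\subset\Lambda$ with sides at most $r$. If there are none, let $X=\emptyset$. Let $\cB$ be the set of configurations supported in $X$. For $\bx\notin\cB$ define
\[
\cP(\bx,\cdot)=G_\bx(\bx,\cdot),\qquad \cK(\bx,\cdot)=-(G_\bx Z_\bx)(\bx,\cdot),
\]
where $G_\bx$ is extended by zero. For $\bx\in\cB$ let both rows vanish. Then \eqref{eq:gri} reads $1=\cP(K_\Lambda-E)+\cK+1_\cB$. By goodness and \eqref{eq:Z},
\[
\|\cP\|_{\gamma_L}\le L^Cb^{\ell^{3/4}},\qquad
\|\cK\|_{\gamma_L}\le L^Cb^{\,3+\ell^{3/4}-(\gamma_\ell-\gamma_L)\ell}\le\tfrac12 ,
\]
because $(\gamma_\ell-\gamma_L)\ell\ge\gamma\ell^{7/8}/2$. With $\cM=(1-\cK)^{-1}$ we obtain
\begin{equation}\label{eq:param}
1=\cM\cP(K_\Lambda-E)+\cM1_\cB,\qquad\|\cM\|_{\gamma_L}\le2 .
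\end{equation}

\begin{lemma}\label{lem:vel}
On $\cG$, every normalized eigenvector $\phi$ of $K_\Lambda$ with eigenvalue within $\delta$ of $E$ satisfies
\[
\max_y|\langle\phi,(\partial_yK_\Lambda)\phi\rangle|\ge b^{-13\nu r}.
\]
\end{lemma}
\begin{proof}
Let $\Psi=U_\Lambda\phi$. When \eqref{eq:K} is differentiated, the derivative of $U_\Lambda$ contributes a commutator with $D\cN+\mu K_\Lambda$. This commutator has zero expectation in $\phi$. Thus
\begin{equation}\label{eq:HF}
\langle\Psi,(\partial_yH_\Lambda)\Psi\rangle=\mu\langle\phi,(\partial_yK_\Lambda)\phi\rangle .
\end{equation}

\emph{Case $m=0$.} Let $E'$ be the eigenvalue of $H_\Lambda$ for $\Psi$. Write $\Psi=\Psi_0+\Psi_1$, where $\Psi_0$ is the component without photons. In the sector with $k$ excitations, the form of $H_\Lambda$ equals $kD$ on the photon-free subspace. By Proposition~\ref{prop:SW}(4), the eigenvalues of type $(k,0)$ are the highest ones in this sector. Their number is the dimension of that subspace. So $E'\ge kD$ by the min-max principle, and
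\[
\sum_yu_y\langle\Psi,(\partial_yH_\Lambda)\Psi\rangle=E'-\langle\Psi,(D\cN+\cT_\Lambda)\Psi\rangle\ge\tfrac78D\|\Psi_1\|^2 .
\]
The eigenvalue equation, projected onto states with photons, gives $\|J_-\Psi_0\|\le CD\|\Psi_1\|$. On the other hand $\|J_-\Psi_0\|^2=\lambda^2\sum_xu_x^2\|\sigma_x\Psi_0\|^2\ge\lambda^2b^{-2\ell}\|\Psi_0\|^2$. Since $\lambda\le D$, it follows that $\|\Psi_1\|\ge c\lambda b^{-\ell}/D$. The displayed sum is therefore at least $c\mu b^{-2\ell}$. By \eqref{eq:HF}, the maximum in the lemma is at least $L^{-C}b^{-2\ell}$, which suffices.

\emph{Case $m\ge1$.} Applying \eqref{eq:param} to $\phi$ gives
\begin{equation}\label{eq:decay}
|\phi(\bx)|\le L^Cb^{\ell^{3/4}}\delta+2\,b^{-\gamma\tau(\bx,\cB)}\max_{\cB}|\phi| .
\end{equation}
As $\phi$ is normalized, $\cB$ is nonempty and contains some $\bx_0$ with $|\phi(\bx_0)|\ge L^{-C}\ge b^{-r}$.

We first find a site far from $X$ that carries photons. Since $L\ge10r$, some hyperplane $\Pi=\{z_1=\mathrm{const}\}$ meets $\Lambda$ and is at distance $4r$ from $X$. Then $f(\bx_0)\le5r$. By Lemma~\ref{lem:uc}, there is a site $y_0$ within distance $1$ of $\Pi$ with $\|a_{y_0}\phi\|\ge b^{-6\nu r}$. Let $y\in\Lambda$ maximize $\|a_y\phi\|\,b^{-7\nu|y-y_0|}$, and put $\alpha=\|a_y\phi\|$. Since $\alpha\le\sqrt n$, we have
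\begin{equation}\label{eq:site}
\alpha\ge b^{-6\nu r},\qquad |y-y_0|\le r,\qquad\|a_z\phi\|\le b^{7\nu|z-y|}\alpha\quad(z\in\Lambda).
\end{equation}
In particular $\dist(y,X)\ge2r$.

Next we show that excited atoms are negligible near $y$. Let $\Theta$ project onto the configurations with an excited atom within distance $r$ of $y$. These satisfy $\gamma\tau(\cdot,\cB)\ge\gamma\Gamma r=15\nu r$. So \eqref{eq:decay} yields $\|\Theta\phi\|\le b^{-14\nu r}$.

Finally we compute the expectation of
\[
\partial_yK_\Lambda=2u_yV_y+\sum_{S\ni y}\partial_y\Phi_S .
\]
This operator has norm at most $C$, and the terms with $|S|>r$ have total norm at most $b^{-14\nu r}$. Up to an error $Cb^{-14\nu r}$, we may thus drop these terms and replace $\phi$ by $\psi=(1-\Theta)\phi$. Since $V_y\psi=-p_y\psi$, the first term contributes $-2u_y\alpha^2+O(b^{-14\nu r})$. If $S\ni y$ and $|S|\le r$, then $\psi$ has no excited atom in $S$. By Proposition~\ref{prop:SW}(1),(2) and \eqref{eq:site},
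\[
|\langle\psi,(\partial_y\Phi_S)\psi\rangle|\le u_y\eps^{|S|}\sum_{z\in S}\|a_z\psi\|^2\le u_y\alpha^2\,|S|\,(\eps b^{14\nu})^{|S|}.
\]
For $\kappa'$ large these terms sum to at most $\frac12u_y\alpha^2$. Since $u_y\alpha^2\ge b^{-13\nu r}$, we conclude that
\[
\langle\phi,(\partial_yK_\Lambda)\phi\rangle\le-\tfrac32u_y\alpha^2+Cb^{-14\nu r}\le-b^{-13\nu r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:msa}]
In view of Lemma~\ref{lem:init}, it remains to finish the inductive step. The matrix $\mu^{-1}(H_\Lambda-kD)$ is affine in the variables $u_y$. Lemmas~\ref{lem:cross} and~\ref{lem:vel}, together with \eqref{eq:HF}, give the Wegner estimate
\begin{equation}\label{eq:W1}
\Prob\big(\cG\cap\{\dist(E,\sigma(K_\Lambda))\le\delta\}\big)\le L^Cb^{13\nu r}\delta\le\tfrac12q_N(L).
\end{equation}
On the rest of $\cG$, the resolvent $G=(K_\Lambda-E)^{-1}$ has norm at most $1/\delta$. By \eqref{eq:param}, $G=\cM\cP+\cM1_\cB G$. Inserting the adjoint of this identity into its right side,
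\[
G=\cM\cP+\cM1_\cB(\cM\cP)^\dagger+\cM1_\cB G1_\cB\cM^\dagger .
\]
The $\tau$-diameter of $\cB$ is at most $\Gamma r$. Hence
\[
|G(\bx,\by)|\,b^{\gamma_L\tau(\bx,\by)}\le L^Cb^{\ell^{3/4}}+4\delta^{-1}b^{\Gamma r}<b^{L^{3/4}},
\]
so $K_\Lambda$ is good. Adding \eqref{eq:Gprob} and \eqref{eq:W1} completes the induction.
\end{proof}

A good resolvent has norm at most $L^Cb^{L^{3/4}}$. So with $\delta_L=b^{-2L^{3/4}}$, every $L$-box with $L\ge L_0$ satisfies
\begin{equation}\label{eq:W}
\Prob\big(\dist(E,\sigma(K_\Lambda))\le2\delta_L\big)\le q_n(L)\qquad(E\in\R).
\end{equation}

\section{Correlator Bound}\label{sec:corr}
We now treat all energies at once. In this section the constants $C,c$ may also depend on $\mu$.

\begin{prop}\label{prop:corr}
There is $c>0$ with the following property. Let $\Lambda$ be a rectangle with sides at least $R\ge1$. Let $\bx,\by$ be configurations in $\Lambda$ of the same type, with $N\le n$ excitations and $d_H(\bx,\by)\ge R$. Then for every $p$,
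\[
\Prob\big(Q_{K_\Lambda}(\bx,\by)>e^{-cR}\big)\le C_pR^{-p}.
\]
\end{prop}
\begin{proof}
We use induction on $N$. For $N=1$ there are no split systems and no inductive hypothesis is needed. Put $L=R/(10n)$ and $\ell=L/C_2$, where $C_2=(4n^2+1)(12n\Gamma+3)$. We may assume that $R$ is large.

\emph{Step 1: the events.} Call two systems \emph{separated} if one of them has a box disjoint from all boxes of the other. The $L$-systems of $\bx$ and $\by$ are separated, because $6nL<R$. Consider also the $\ell$-systems of all configurations within $\tau$-distance $L$ of $\bx$ or $\by$. There are at most $R^C$ of them. We claim that the following hold outside an event of probability $C_pR^{-p}$, for every $p$.
\begin{enumerate}
\item[(a)] Two joined $\ell$-systems with disjoint boxes are never bad at the same energy.
\item[(b)] The spectra of two separated $\ell$-systems are more than $2\delta_\ell$ apart. The spectra of the $L$-systems of $\bx$ and $\by$ are more than $2\delta_L$ apart.
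\item[(c)] In each box $B_i$ of a split $\ell$-system, $Q_{K_{B_i}}(\bu,\bv)\le e^{-c\ell}$ whenever $d_H(\bu,\bv)\ge\ell/2$.
\end{enumerate}

For (a), the set of bad energies of a system is compact. At each of its boundary points, one of the inequalities defining goodness is an equality. The entries of the resolvent are rational functions of $E$ of degree at most $R^C$ that vanish at infinity. So the bad set is a union of at most $R^C$ closed intervals. If two such sets meet, then a left endpoint of one belongs to the other. The two sets are independent, so Proposition~\ref{prop:msa} bounds the probability of this by $R^Cq_n(\ell)$.

For (b), condition on all variables outside the separating box. This fixes the spectrum of the other system and the spectra of the remaining boxes. Then apply \eqref{eq:W} at $R^C$ energies. Statement (c) follows from the inductive hypothesis. From now on we assume (a)--(c).

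\emph{Step 2: regular configurations.} Let $\phi$ be an eigenvector of $K_\Lambda$ with eigenvalue $E$. In the spirit of \cite{GK}, we measure it by
\[
w_\bx(\phi)=\max_\bv\,(1+\tau(\bx,\bv))^{-nd}|\phi(\bv)| .
\]
For any orthonormal basis, $\sum_\phi w_\bx(\phi)^2\le\sum_\bv(1+\tau(\bx,\bv))^{-2nd}\le C$, uniformly in $\Lambda$.

Let $\tau(\bx,\bv)\le L$. Call $\bv$ \emph{regular} if its $\ell$-system is joined and $(E,\ell)$-good, or is split with $\dist(E,\sigma(K_\bv))>\delta_\ell$. In both cases
\[
|G_\bv(\bv,\bu)|\le\delta_\ell^{-1}\ \text{ for all }\bu,\qquad |G_\bv(\bv,\bu)|\le\delta_\ell^{-1}e^{-c\ell}\ \text{ if }\beta(\bu)\le\ell/2 .
\]
In the joined case this follows from goodness and \eqref{eq:Z}. In the split case we have $|G_\bv(\bv,\bu)|\le\delta_\ell^{-1}\prod_iQ_{K_{B_i}}(\bv_i,\bu_i)$. If $\beta(\bu)\le\ell/2$, then $d_H(\bv_i,\bu_i)\ge\ell/2$ for some $i$, and (c) applies. Now \eqref{eq:gri} and \eqref{eq:Z} give
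\begin{equation}\label{eq:reg}
|\phi(\bv)|\le e^{-c\ell}w_\bx(\phi)\qquad\text{for regular }\bv .
\end{equation}

\emph{Step 3: cutting the eigenvector.} By (a), the boxes of the irregular joined systems intersect pairwise. By (b), no two irregular split systems are separated. So the supports of all irregular configurations lie within distance $6n\ell$ of a set of at most $2n$ sites. Each value $\tau(\bx,\bv)$ has the form $|x-v|$ or $\Gamma|x-v|$ with $x\in\supp\bx$ and $v\in\supp\bv$. For irregular $\bv$, these values therefore lie in at most $4n^2$ intervals of length $12n\Gamma\ell$. By the choice of $C_2$, some interval $[t-\ell,t+\ell]\subset[0,L]$ avoids all of them.

Let $\chi$ be the indicator of the ball $\{\tau(\bx,\cdot)\le t\}$. From here on $K_\bx$, $Z_\bx$ and $\cC(\bx)$ refer to the $L$-system of $\bx$. The ball is contained in $\cC(\bx)$, and $\beta\ge\ell$ on it. We have
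\[
(K_\bx-E)\chi\phi=[K_\Lambda,\chi]\phi-Z_\bx\chi\phi .
\]
By \eqref{eq:Z}, the last term has norm at most $R^Cb^{-\ell}w_\bx(\phi)$. The norm of the commutator term is at most $\sum|K_\Lambda(\bu,\bv)||\phi(\bv)|$, summed over pairs with exactly one member in the ball. For each such pair, either $|\tau(\bx,\bv)-t|\le\ell$ and \eqref{eq:reg} applies, or $\tau(\bu,\bv)\ge\ell$. By \eqref{eq:tail}, the weighted norm $\|K_\Lambda\|_1$ is at most $C$. So both kinds of pairs contribute at most $R^Ce^{-c\ell}w_\bx(\phi)$. As $|\phi(\bx)|\le\|\chi\phi\|$, we conclude that
\[
\dist(E,\sigma(K_\bx))\,|\phi(\bx)|\le e^{-c\ell}w_\bx(\phi).
\]

The same bound holds for $\by$. By (b), one of the two distances exceeds $\delta_L$. Therefore
\[
|\phi(\bx)\phi(\by)|\le\delta_L^{-1}e^{-c\ell}\,w_\bx(\phi)\,w_\by(\phi).
\]
Summing over an orthonormal eigenbasis and using the Cauchy--Schwarz inequality gives $Q_{K_\Lambda}(\bx,\by)\le C\delta_L^{-1}e^{-c\ell}$. This is at most $e^{-cR}$ with a smaller $c$.
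\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\lambda=\sqrt{\mu D}$, we have $\eps\le2C_1(b/D)^{1/4}$. So $D\ge b^\kappa$ implies $\eps\le b^{-\kappa'}$ when $\kappa$ is large, and the results above apply.

Let $R=d_H(\bx,\by)\ge3$ and let $\Lambda$ be a large cube. For $|F|\le1$,
\[
\langle\delta_\bx,F(H_\Lambda)\delta_\by\rangle=\langle U_\Lambda^\dagger\delta_\bx,F(D\cN+\mu K_\Lambda)U_\Lambda^\dagger\delta_\by\rangle .
\]
Truncating both vectors by Proposition~\ref{prop:SW}(3), we get
\begin{equation}\label{eq:back}
Q_{H_\Lambda}(\bx,\by)\le C2^{-R/3}+\sum_{\bu,\bv}Q_{K_\Lambda}(\bu,\bv).
\end{equation}
The sum is over pairs of equal type with $d_H(\bx,\bu)<R/3$ and $d_H(\by,\bv)<R/3$. There are at most $CR^{2nd}$ such pairs, and each has $d_H(\bu,\bv)\ge R/3$. Proposition~\ref{prop:corr} gives $\Prob(Q_{H_\Lambda}(\bx,\by)>e^{-cR})\le C_pR^{-p}$, uniformly in $\Lambda$.

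On the sector with $n$ excitations, $H_\Lambda$ converges strongly to $H_n-2dn$ as $\Lambda\uparrow\Z^d$. The spectral measures then converge weakly, and total variation on an open set is lower semicontinuous. Thus $Q(\bx,\by;\R)\le\liminf_\Lambda Q_{H_\Lambda}(\bx,\by)$, and Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In case (1) we have $\mu\ge2M$. Choose $s$ with $\frac{2d}{1-s}M^{-s}<1$. The one-step bound of Aizenman and Molchanov \cite{AM}, iterated as in \cite[Section 5]{KSS}, gives
\[
\E|(T_\Lambda-\mu\omega-E)^{-1}(x,y)|^s\le\Big(\frac{2d}{1-s}\Big(\frac2\mu\Big)^s\Big)^{|x-y|}.
\]
The base is at most $b^{-\gamma_0}$, with a single $\gamma_0>0$ for all $\mu\ge2M$. So $\kappa$ depends only on $n,d,M$. Take $\eta=1/(2\kappa)$. For large $\Omega$ we have $b\le7\Omega^\eta$, and hence $b^\kappa\le D$.

In case (2), hypothesis (A) holds for every $\mu>0$. This is the fractional moment form of complete localization for the one-dimensional Anderson model \cite[Chapter 12]{AW}.
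\end{proof}

\section{The Resonant Band at Weak Coupling}\label{sec:band}
The band \eqref{eq:Md} is localized for every $g>0$. For large $\Omega$, the interacting system likewise has no minimal coupling near $n\Omega$.

\begin{theorem}
For every $n$ and $d$ there is $C=C(n,d)$ such that if $g^2\rho_0>0$ and $\Omega\ge C(1+g\sqrt{\rho_0})$, then $H_n$ is localized on $I=\{E:|E-n\Omega|<\Omega/2\}$.
\end{theorem}
\begin{proof}
For $C$ large, $\eps$ is as small as we wish and $\Omega/2<7D/8$. By Proposition~\ref{prop:SW}(4), only the type $(n,0)$ contributes to $I$. Its subsystems have types $(k,0)$. On these types $\cT_\Lambda$ vanishes, so $\mu$ does not enter any bound on $K_\Lambda$.

Run Sections~\ref{sec:green} and~\ref{sec:corr} for these types alone, with $b=2$, $\gamma=\frac12$ and $\Gamma=\nu=1$. In Lemma~\ref{lem:init} the operator $K^0$ is diagonal, so \eqref{eq:W0} suffices and (A) is not used. In Lemma~\ref{lem:vel} only the case $m=0$ occurs, so Lemma~\ref{lem:uc} is not used. The other steps are unchanged and require only $\eps\le\eps_0(n,d)$. Finally, for functions $F$ supported in $I-2dn$, only pairs of type $(n,0)$ appear in \eqref{eq:back}.
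\end{proof}

\section{Discussion}
We have proved complete dynamical localization for any fixed number of excitations in a medium of spin-$\frac12$ atoms, with the density as the only source of randomness. This settles the question on spins raised in \cite{KSS} for nearest neighbor hopping in the regime $D\ge b^\kappa$. The required size of $\Omega$ depends on $n$, so the result says nothing about a positive density of excitations. As in \cite{AW09}, the final bounds are in the Hausdorff distance.

Three cases are not covered. When $g\to\infty$ at fixed $\Omega$, the two species become equally mobile and the proof of Lemma~\ref{lem:vel} breaks down. For $T=(-\Delta)^{1/2}$, the hopping decays too slowly for the induction of Section~\ref{sec:green}. For fermionic atoms, the coupling terms at distant sites anticommute, so the Hamiltonian of two distant clusters is not a tensor sum.

\end{document}
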